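\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\G}{\mathsf{G}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\noindent{\LARGE\bf The loop vertex expansion for non-relativistic Bose gases as a sum over Brownian paths\par}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\
We give a short proof of the theorem of Galanda and Pinamonti on the absolute convergence of the loop vertex expansion for an infinitely extended Bose gas at positive temperature with a constant background field. The vertex of the expansion is an integral of exponentials over Brownian paths plus a linear term, and in this form all trees are summed by a single induction. The smallness threshold improves from $1/16$ to $1/10$. The original hypothesis is amended in two places. At high temperature $\beta^{-1/2}$ has to be replaced by $\beta^{-3/2}$, as we show by a counterexample. The sources are measured through their moduli, as the original argument also requires. The same estimate gives convergence in the Gross-Pitaevskii scaling without any resummation.

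\tableofcontents

\section{Introduction}

Consider bosons of mass $m$ in $\mathbb{R}^3$ at inverse temperature $\beta$. Their pair potential $v$ is real, even, smooth and of compact support, and $\hat v(p)=\int v(x)e^{-\ii px}d^3x>0$ for all $p$. Write the field as $\Phi=\phi_0+\Psi$, where the {\bf background} $\phi_0$ is a real constant. The model studied by Galanda and Pinamonti in \cite{GP26} has the Hamiltonian density
\[
\mathcal{H}=\Psi^*K_\epsilon\Psi+\tfrac12\,\varrho\,(v*\varrho),\qquad
\varrho=\;:\!\Psi^*\Psi\!:_\beta+\,\phi_0(\Psi+\Psi^*),\qquad
K_\epsilon=-\frac{\Delta}{2m}+\epsilon .
\]
Here $\epsilon>0$, and the normal ordering refers to the free thermal state. Let $Z(J,J^*)$ be the generating function of the thermal correlations. The {\bf sources} $J,J^*$ are independent functions of the position $x$ and of the $\beta$-periodic imaginary time $u$.

Continuing their work \cite{GP25}, those authors define $\log Z(J,J^*)-\log Z(0,0)$ in infinite volume by a {\bf loop vertex expansion (LVE)}. This is a sum over trees, introduced by Rivasseau \cite{Riv07} and by Magnen and Rivasseau \cite{MR08}, and based on the forest formula of \cite{BK87,AR95}. Their convergence theorem \cite[Theorems 1.1 and 5.1]{GP26} asserts that the LVE converges absolutely if
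\begin{equation}\label{eq:GP}
\frac{\|v\|_1}{\epsilon}\left(\frac{2(2\pi m)^{3/2}}{\sqrt\beta}+\Big(|\phi_0|+\frac{\|J\|_{K,1}+\|J^*\|_{K,1}}{2}\Big)^2\right)<\frac1{16},
\qquad \|J\|_{K,1}=\int\frac{|\hat J(p)|}{\hat K_\epsilon(p)}\,d^3p .
\end{equation}
Their proof, the only one we know of, splits the vertex into five parts. It estimates the functional derivatives of every order of each part, with separate estimates at the root. The resulting factorials are then summed with a generating function for weighted trees.

An older approach to the Bose gas, due to Ginibre \cite{Gin65}, describes it as a gas of Brownian loops. The work closest to our argument is that of Poghosyan and Ueltschi \cite[Section 5]{PU09}. They control the cluster expansion of this gas by a criterion of Koteck\'y-Preiss type \cite{KP86}, with a weight exponential in the length of a loop. Fr\"ohlich, Knowles, Schlein and Sohinger derive the loop gas from the Hubbard-Stratonovich transformation in \cite{FKSS20,FKSS22}; see \cite{FKSS23,GSS26} for related cluster expansions. We take our tools from these works. Our contribution is the observation that the LVE with a background is, tree by tree, an expansion of this kind.

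\subsection{Strategy and results}

\subsubsection{Paths instead of derivatives}

The resolvent identity turns the background into a constant source $-\epsilon\phi_0$. This step is already used, for individual parts of the vertex, in the proof of \cite[Lemma 5.3]{GP26}. We apply it once to the whole vertex. By the Feynman-Kac formula, the vertex then becomes an integral of exponentials of the auxiliary field plus a linear term. Exponentials can be differentiated and averaged exactly. Hence no estimate of higher derivatives is needed, and no factorials of the degrees appear. The only quantity left to bound is the density of the paths.

\subsubsection{The convergence theorem}

For $\delta>0$ let $\G_\delta=(-\partial_u+K_\delta)^{-1}$ be the thermal propagator and let $\G_\delta^t$ be its transpose. We write $\G=\G_\epsilon$ and
\[
\|f\|_{\G_\delta}=\max\big\{\|\G_\delta|f|\|_\infty,\ \|\G^t_\delta|f|\|_\infty\big\},\qquad
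\rho_\beta=\zeta(\tfrac32)\Big(\frac{m}{2\pi\beta}\Big)^{3/2}.
\]
Thus $\rho_\beta$ is the critical density of the free gas.

\begin{theorem}\label{thm:main}
Let $\beta,\epsilon>0$ and let $J,J^*$ be bounded and integrable. If
\begin{equation}\label{eq:main}
\frac{\|v\|_1}{\epsilon}\left(\frac25\,\rho_\beta+\Big(|\phi_0|+\frac{\|J\|_{\G}+\|J^*\|_{\G}}{2}\Big)^2\right)\le\frac1{10},
\end{equation}
then the LVE \eqref{eq:LVE} of $\log Z(J,J^*)-\log Z(0,0)$ is absolutely convergent.
\end{theorem}

In the notation of \eqref{eq:GP}, where the sources do not depend on $u$, this gives the following.

\begin{corollary}\label{cor:GP}
If \eqref{eq:GP} holds for $|J|,|J^*|$ and $\beta\ge 1/750$, then the LVE with sources $J,J^*$ is absolutely convergent. The same is true for every $\beta>0$ once $\sqrt\beta$ is replaced by $\beta^{3/2}$ in \eqref{eq:GP}.
\end{corollary}

The corollary differs from the statement printed in \cite{GP26} in two respects.
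\begin{itemize}
\item {\it The temperature.} For small $\beta$ the printed statement is false. Proposition \ref{pr:counter} shows that no exponent smaller than $3/2$ can work for all $\beta$. The exponent $1/2$ comes from the loop estimate in \cite[Lemma 5.3]{GP26}, where $n$ time integrations are counted as $n+1$.
\item {\it The sources.} Passing to $|J|$ changes nothing if $J$ has constant phase. For rapidly oscillating sources we do not prove the statement with the norm of $J$ itself. The proof in \cite{GP26} does not cover that case either, since it applies the Feynman-Kac bound to $J$ where $|J|$ is required. The difference does not affect correlation functions. If \eqref{eq:main} is strict at $J=J^*=0$, it holds for all small complex multiples of arbitrary sources.
\end{itemize}

\subsubsection{The Gross-Pitaevskii regime}

A second result \cite[Theorems 1.2 and 7.3]{GP26} concerns the potential $v_N(x)=N^2v(Nx)$. There the background is renormalised, its square is of order $N$, and the vertex receives a linear counterterm with a coefficient $c_R$ of order $N$, see \eqref{eq:W}. Convergence is stated for what remains of the LVE after certain partial resummations, for $\epsilon\sim N^{-1}$ and $\beta\to\infty$. Our estimate applies to the whole series.

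\begin{theorem}\label{thm:GP}
For every $D>0$ there is $N_0=N_0(v,m,D)$ such that the LVE with potential $v_N$ is absolutely convergent whenever
\[
N\ge N_0,\qquad \epsilon>0,\qquad \beta\ge1,\qquad \phi_0^2+|c_R|\le DN,\qquad \|J\|_\infty,\|J^*\|_\infty\le D .
\]
The sum of the moduli of its terms is at most $(2|\phi_0|+D)(\|J\|_1+\|J^*\|_1)$.
\end{theorem}

Every regrouping of the terms therefore converges too. The resummations of \cite{GP26} also discard error terms, and we make no claim about those approximations.

\subsection{Content of the paper}

Section \ref{se:framework} defines the LVE and the path measures. Section \ref{se:vertex} computes the contribution of a tree. Section \ref{se:convergence} sums these contributions and proves Theorem \ref{thm:main} and Corollary \ref{cor:GP}. Section \ref{se:GP} proves Theorem \ref{thm:GP}. Appendix \ref{se:counter} contains the counterexample, on which nothing else depends. From \cite{GP26} we use only the definition of the series.

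\section{Framework}\label{se:framework}

\subsection{Loop vertex expansion}

Let $M=\mathbb{R}^3\times(\mathbb{R}/\beta\mathbb{Z})$, with points $z=(x,u)$ and bilinear pairing $\langle f,g\rangle=\int_Mfg\,dz$. The sources lie in $L^1(M)\cap L^\infty(M)$. The kernel of $\G_\delta$ is positive, and $\G_\delta1=\G_\delta^t1=1/\delta$.

For a smooth, compactly supported, purely imaginary function $A$ put $\G^A=(-\partial_u+K_\epsilon+A)^{-1}$. The {\bf vertex} is
\begin{equation}\label{eq:W}
W_J(A)=\Tr\int_0^1A\,(\G^{sA}-\G)\,ds-\big\langle \ii J+\phi_0A,\ \G^A(\ii J^*+\phi_0A)\big\rangle-c_R\int_MA\,dz .
\end{equation}
The constant $c_R$ is zero except in Theorem \ref{thm:GP}. In the trace, the kernels are evaluated on the diagonal in the normal ordered sense, for which $\G(z,z)$ is the density of the free gas. We write $W_0$ for the vertex with $J=J^*=0$.

Let $\mathcal{T}_n$ be the set of trees on $\{1,\dots,n\}$, and let $E(T)$ be the edge set of $T\in\mathcal T_n$. Given $w\in[0,1]^{E(T)}$, let $w_T(j,k)$ be the smallest weight on the path from $j$ to $k$, with $w_T(j,j)=1$. The LVE is
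\begin{equation}\label{eq:LVE}
\sum_{n\ge1}\frac1{n!}\sum_{T\in\mathcal{T}_n}X_T,\qquad
X_T=-\int dw\;\mathbb{E}_w\prod_{\{j,k\}\in E(T)}\Gamma_{jk}\Big(\prod_{l=1}^nW_J(A_l)-\prod_{l=1}^nW_0(A_l)\Big),
\end{equation}
where
\[
\Gamma_{jk}=\int_0^\beta du\int d^3x\,d^3y\;v(x-y)\,\frac{\delta}{\delta A_j(x,u)}\frac{\delta}{\delta A_k(y,u)} .
\]
Under $\mathbb{E}_w$ the fields $\ii A_1,\dots,\ii A_n$ are real centred Gaussian fields with covariance $w_T(j,k)\,v(x-y)\,\delta(u-u')$. They are white in time. As in \cite{GP26}, the expectation is therefore understood through the Feynman-Kac formula, by averaging each exponential with \eqref{eq:gauss} below. The two products in \eqref{eq:LVE} are subtracted before integrating over space. {\bf Absolute convergence} means $\sum_n\frac1{n!}\sum_T|X_T|<\infty$.

\begin{rem}
The coupling $\lambda$ of \cite[Theorem 5.1]{GP26} is restored by $v\to\lambda v$, $\phi_0\to\phi_0/\sqrt\lambda$. The series in that theorem has a factor $2$ on each vertex and a factor $1/2$ on each edge, so it is twice \eqref{eq:LVE}. The formula quoted in the introduction of \cite{GP26} omits the factor $1/2$. For that variant our proof requires $2\|v\|_1$ in place of $\|v\|_1$ in \eqref{eq:main}.
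\end{rem}

\subsection{Brownian paths}

A {\bf path} of length $|\omega|=t$ is a continuous map $\omega(s)=(x(s),u+s)\in M$, $0\le s\le t$. We put $\ell_\omega(f)=\int_0^{t}f(\omega(s))\,ds$. Let $\mathbb{P}^t_z$ be the law of the path of length $t$ which starts at $z$ and whose spatial part is Brownian motion with generator $\Delta/2m$. For $t\in\beta\mathbb{N}$ let $\mathbb{P}^t_{z,z}$ be the corresponding bridge measure, of total mass $(m/2\pi t)^{3/2}$. We use the following measures on {\bf loops} and on {\bf open paths}:
\begin{align*}
L_\delta(d\omega)&=\sum_{k\ge1}\frac{e^{-\delta k\beta}}{k\beta}\int_Mdz\;\mathbb{P}^{k\beta}_{z,z}(d\omega),\\
Q_\delta[f,g](d\omega)&=\int_0^\infty dt\,e^{-\delta t}\int_Mdz\;f(z)\,g(\omega(t))\,\mathbb{P}^t_z(d\omega).
\end{align*}
Multiplying either measure by $e^{a|\omega|}$ replaces $\delta$ by $\delta-a$. The {\bf Feynman-Kac formula} reads
\begin{equation}\label{eq:FK}
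\langle f,\G^Ag\rangle=\int Q_\epsilon[f,g](d\omega)\,e^{-\ell_\omega(A)},\qquad
\G^A(z,z)=\sum_{k\ge1}e^{-\epsilon k\beta}\int\mathbb{P}^{k\beta}_{z,z}(d\omega)\,e^{-\ell_\omega(A)} .
\end{equation}

We say that a measure $\pi$ on paths has {\bf density} $R(z)$ if $\int\pi(d\omega)\ell_\omega(f)=\langle R,f\rangle$ for all integrable $f$. Translation invariance for the loops, and the Markov property at time $s$ for the open paths, show that
\begin{equation}\label{eq:densities}
\begin{aligned}
&L_\delta\ \text{ has density }\ q_\delta:=\sum_{k\ge1}e^{-\delta k\beta}\Big(\frac{m}{2\pi k\beta}\Big)^{3/2}\le\rho_\beta,\\
&Q_\delta[f,g]\ \text{ has density }\ (\G^t_\delta f)(\G_\delta g).
\end{aligned}
\end{equation}

Let $\omega_u$ be the finite list of positions at which $\omega$ meets the time slice $u$. The {\bf interaction} of two paths is the pairing of $\ell_\omega$ and $\ell_{\omega'}$ through $v(x-y)\delta(u-u')$, namely
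\[
V(\omega,\omega')=\int_0^\beta du\sum_{x\in\omega_u,\ y\in\omega'_u}v(x-y)=\ell_{\omega'}(U_\omega),\qquad
U_\omega(y,u)=\sum_{x\in\omega_u}v(x-y).
\]
Notice that $\int_MU_\omega=\hat v(0)|\omega|$ and $\|U_\omega\|_1\le\|v\|_1|\omega|$. Hence, if a positive measure $\pi$ has density at most a constant $R$, then
\begin{equation}\label{eq:edge}
\int\pi(d\omega')\,|V(\omega,\omega')|\le R\,\|v\|_1|\omega| .
\end{equation}
The Gaussian average of a product of exponentials is
\begin{equation}\label{eq:gauss}
\mathbb{E}_w\prod_{j\in I}e^{-\ell_{\omega_j}(A_j)}=\exp\Big(-\frac12\sum_{j,k\in I}w_T(j,k)V(\omega_j,\omega_k)\Big),\qquad I\subset\{1,\dots,n\}.
\end{equation}

\section{The contribution of a tree}\label{se:vertex}

\begin{lemma}\label{le:vertex}
Put $\eta=\ii J-\epsilon\phi_0$ and $\eta^*=\ii J^*-\epsilon\phi_0$. With $\nu_J=L_\epsilon+Q_\epsilon[\eta,\eta^*]$ and $c=q_\epsilon+\phi_0^2+c_R$, it holds that
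\begin{equation}\label{eq:vertex}
-W_J(A)=\int\nu_J(d\omega)\big(e^{-\ell_\omega(A)}-1\big)+c\int_MA\,dz-\langle J,\G J^*\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The integrals converge absolutely, by \eqref{eq:densities} and because $|e^{-\ell_\omega(A)}-1|\le\ell_\omega(|A|)$.

Insert \eqref{eq:FK} in the trace. The measure $\int dz\,\mathbb{P}^t_{z,z}$ is invariant under moving the base point along the loop, so $A(z)$ may be replaced by $\ell_\omega(A)/t$. The trace term becomes
\[
\int L_\epsilon(d\omega)\int_0^1ds\;\ell_\omega(A)\big(e^{-s\ell_\omega(A)}-1\big)
=-\int L_\epsilon(d\omega)\big(e^{-\ell_\omega(A)}-1\big)-q_\epsilon\int_MA\,dz .
\]
For the second term use $\G^A-\G=-\G^AA\G=-\G A\G^A$ and $\G1=\G^t1=1/\epsilon$. They give
\[
\G^A(\phi_0A)=(\G^A-\G)(-\epsilon\phi_0)=\G^A(-\epsilon\phi_0)+\phi_0,
\]
and the same holds for the transposed operators. Expanding the pairing in its four terms, we get
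\[
\big\langle \ii J+\phi_0A,\ \G^A(\ii J^*+\phi_0A)\big\rangle
=\langle\eta,(\G^A-\G)\eta^*\rangle+\phi_0^2\int_MA\,dz-\langle J,\G J^*\rangle .
\]
Now apply \eqref{eq:FK} to the first summand.
\end{proof}

We insert \eqref{eq:vertex} in \eqref{eq:LVE}, writing $-W$ at each vertex and $-\Gamma_{jk}$ on each edge, which accounts for the overall sign. Let $n\ge2$. Every vertex is differentiated, so the constants disappear and the linear term survives only at leaves. An edge between two exponentials produces $-V(\omega_j,\omega_k)$. An edge between an exponential and a linear term produces $c\,\hat v(0)|\omega|$. Thus, by \eqref{eq:gauss},
\begin{equation}\label{eq:XT}
\begin{aligned}
X_T=\sum_S\int\big(\nu_J^{\otimes I}-\nu_0^{\otimes I}\big)(d\omega)\;&\prod_{j\in S}c\,\hat v(0)|\omega_{p(j)}|\prod_{\substack{\{j,k\}\in E(T)\\ j,k\in I}}\big(-V(\omega_j,\omega_k)\big)\\
&\times\int dw\,\exp\Big(-\frac12\sum_{j,k\in I}w_T(j,k)V(\omega_j,\omega_k)\Big).
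\end{aligned}
\end{equation}
Here $S$ runs over the sets of leaves whose complement $I=\{1,\dots,n\}\setminus S$ is not empty, and $p(j)\in I$ is the neighbour of the leaf $j$.

For $n=1$ we use that $\nu_J-\nu_0$ has total mass $-\langle J,\G J^*\rangle-\ii\phi_0\int_M(J+J^*)$, and we find
\begin{equation}\label{eq:X1}
X_T=\int(\nu_J-\nu_0)(d\omega)\,e^{-V(\omega,\omega)/2}+\ii\phi_0\int_M(J+J^*)\,dz .
\end{equation}
The first summand is \eqref{eq:XT} with $S=\emptyset$.

\section{Convergence of the LVE}\label{se:convergence}

Let $\kappa\ge0$ be such that every finite family of paths satisfies
\begin{equation}\label{eq:stable}
\frac12\sum_{j,k}V(\omega_j,\omega_k)\ge\kappa\sum_j|\omega_j| .
\end{equation}
Since $\hat v\ge0$, the value $\kappa=0$ is always allowed, and it is all that Theorem \ref{thm:main} needs. We also put $h=|J|+\epsilon|\phi_0|$ and $h^*=|J^*|+\epsilon|\phi_0|$.

\begin{theorem}\label{thm:criterion}
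Suppose that for some $\delta>0$
\begin{equation}\label{eq:criterion}
\|v\|_1\big(|c|+\rho_\beta+\|h\|_{\G_\delta}\|h^*\|_{\G_\delta}\big)\le a:=\epsilon+\kappa-\delta .
\end{equation}
Then
\[
\sum_{n\ge1}\frac1{n!}\sum_{T\in\mathcal{T}_n}|X_T|\le\|J\|_1\big(|\phi_0|+\|h^*\|_{\G_\delta}\big)+\|J^*\|_1\big(|\phi_0|+\|h\|_{\G_\delta}\big).
\]
\end{theorem}

\begin{proof}
We first bound the exponential in \eqref{eq:XT} by the usual decomposition of $w_T$, as in \cite{AR95}. For $0<s<1$ the condition $w_T(j,k)>s$ is an equivalence relation on $I$. Apply \eqref{eq:stable} to each class, sum over the classes and integrate over $s$. This shows that the exponential is at most $\prod_{j\in I}e^{-\kappa|\omega_j|}$.

Next consider the positive measures
\[
\pi_\delta=L_\delta+Q_\delta[h,h^*],\qquad \chi_\delta=Q_\delta[|J|,h^*]+Q_\delta[h,|J^*|].
\]
We have $|\nu_J|,|\nu_0|\le\pi_\epsilon$ and $|\nu_J-\nu_0|\le\chi_\epsilon$. A telescopic sum therefore gives
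\[
\prod_{j\in I}e^{-\kappa|\omega_j|}\;\big|\nu_J^{\otimes I}-\nu_0^{\otimes I}\big|(d\omega)
\le\sum_{r\in I}\chi_{\epsilon+\kappa}(d\omega_r)\prod_{j\in I\setminus\{r\}}\pi_{\epsilon+\kappa}(d\omega_j).
\]
We regard $r$ as the root. After summing over $T$, the $n$ values of $r$ contribute equally, so we take $r=1$ and multiply by $n$. Together with \eqref{eq:X1}, this yields
\begin{equation}\label{eq:root}
\sum_{n\ge1}\frac1{n!}\sum_{T\in\mathcal{T}_n}|X_T|\le|\phi_0|\big(\|J\|_1+\|J^*\|_1\big)+\int\chi_{\epsilon+\kappa}(d\omega)\,F(\omega),
\end{equation}
where
\begin{equation}\label{eq:F}
F(\omega_1)=\sum_{n\ge1}\frac1{(n-1)!}\sum_{T\in\mathcal{T}_n}\sum_{S\not\ni1}\int\prod_{j\in I\setminus\{1\}}\pi_{\epsilon+\kappa}(d\omega_j)\prod_{j\in S}|c|\,\|v\|_1|\omega_{p(j)}|\prod_{\substack{\{j,k\}\in E(T)\\ j,k\in I}}|V(\omega_j,\omega_k)| .
\end{equation}
By Lemma \ref{le:trees} below, $F(\omega)\le e^{a|\omega|}$. The last integral in \eqref{eq:root} is thus at most the total mass of $\chi_\delta$, which is
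\[
\langle|J|,\G_\delta h^*\rangle+\langle h,\G_\delta|J^*|\rangle\le\|J\|_1\|h^*\|_{\G_\delta}+\|J^*\|_1\|h\|_{\G_\delta}. \qedhere
\]
\end{proof}

It remains to sum the rooted trees. The induction is the standard one for criteria of Koteck\'y-Preiss type, compare \cite[Assumption 2$'$]{PU09}.

\begin{lemma}\label{le:trees}
If \eqref{eq:criterion} holds, then $F(\omega)\le e^{a|\omega|}$ for every path $\omega$.
\end{lemma}

\begin{proof}
Let $F_k$ be the part of \eqref{eq:F} coming from trees of height at most $k$. Then $F_0=1$ and $F_k\uparrow F$.

Deleting the root of a tree of height at most $k+1$ leaves a partition of $\{2,\dots,n\}$, with a rooted tree of height at most $k$ on each block. The weight factorises over the blocks. A block with $l$ labels has $l$ possible roots, and $l/l!=1/(l-1)!$. A block with one label may also belong to $S$. The sum over unordered partitions is therefore an exponential:
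\[
F_{k+1}(\omega)=\exp\Big(|c|\,\|v\|_1|\omega|+\int\pi_{\epsilon+\kappa}(d\omega')\,|V(\omega,\omega')|\,F_k(\omega')\Big).
\]
Suppose that $F_k(\omega')\le e^{a|\omega'|}$. Then $F_k\,\pi_{\epsilon+\kappa}\le\pi_\delta$, whose density is at most $\rho_\beta+\|h\|_{\G_\delta}\|h^*\|_{\G_\delta}$ by \eqref{eq:densities}. By \eqref{eq:edge} and \eqref{eq:criterion} the exponent is at most $a|\omega|$, which closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kappa=0$ and $\delta=a=\epsilon/2$, and put $b=|\phi_0|+(\|J\|_\G+\|J^*\|_\G)/2$. The identity $\G_{\epsilon/2}=\G+\frac\epsilon2\G_{\epsilon/2}\G$ and its analogue for the transposes give $\|f\|_{\G_{\epsilon/2}}\le2\|f\|_\G$. Hence
\[
\|h\|_{\G_\delta}\|h^*\|_{\G_\delta}\le4\big(|\phi_0|+\|J\|_\G\big)\big(|\phi_0|+\|J^*\|_\G\big)\le4b^2,\qquad |c|\le\rho_\beta+b^2 .
\]
So \eqref{eq:criterion} follows from $\|v\|_1(2\rho_\beta+5b^2)\le\epsilon/2$, which is \eqref{eq:main}.
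\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GP}]
If $J$ does not depend on $u$, Fourier inversion gives
\[
\|J\|_\G=\|K_\epsilon^{-1}|J|\|_\infty\le(2\pi)^{-3}\big\||J|\big\|_{K,1}.
\]
Multiply \eqref{eq:main} by $10$ and \eqref{eq:GP} by $16$. It then suffices to check $4\rho_\beta\le32(2\pi m)^{3/2}\beta^{-1/2}$. This says $\beta\ge\zeta(\frac32)/(8(2\pi)^3)$, and the right hand side is less than $1/750$. With $\beta^{-3/2}$ in place of $\beta^{-1/2}$, the inequality holds for all $\beta$.
\end{proof}

\section{The Gross-Pitaevskii regime}\label{se:GP}

We now use a positive $\kappa$. It comes from the classical splitting of a potential into a non-negative part and a part of positive type, see \cite[Section 3.2]{Rue69}.

\begin{proof}[Proof of Theorem \ref{thm:GP}]
Choose $g\ne0$ such that $\hat g$ is even, non-negative, smooth and compactly supported. Then $g$ is real, $g(0)>0$, and the Fourier transform of $g^2$ has compact support. Since $\hat v>0$, the function $v-sg^2$ is of positive type for some $s>0$. For all points $x_1,\dots,x_l$ it follows that
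\[
\sum_{j,k=1}^lv_N(x_j-x_k)\ge sN^2\sum_{j,k=1}^lg(Nx_j-Nx_k)^2\ge sN^2g(0)^2\,l .
\]
Apply this to each time slice of a family of paths and integrate over $u$. We obtain \eqref{eq:stable} for $v_N$ with $\kappa=sg(0)^2N^2/2$.

Take $\delta=\epsilon+1$, so that $\|h\|_{\G_\delta},\|h^*\|_{\G_\delta}\le D+|\phi_0|$. Since $\|v_N\|_1=\|v\|_1/N$ and $\beta\ge1$, the left hand side of \eqref{eq:criterion} is at most
\[
\frac{\|v\|_1}{N}\Big(2\rho_1+DN+\big(D+\sqrt{DN}\big)^2\Big).
\]
This is bounded in $N$, while the right hand side $\kappa-1$ tends to infinity. Theorem \ref{thm:criterion} applies for large $N$ and gives the stated bound.
\end{proof}

\begin{rem}
The gap $\kappa$ comes from the self-interaction contained in $\varrho\,(v*\varrho)$. In \cite{GP26} the chemical potential is renormalised to $\tilde\mu=\mu+v(0)/2-q_\epsilon\hat v(0)$, and $\tilde\mu$ is kept fixed. For $v_N$ this makes $\mu$ negative and of order $N^2$. Theorem \ref{thm:GP} is thus a statement about the expansion of \cite{GP26}. It is not a proof of condensation.
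\end{rem}

\appendix

\section{The dependence on the temperature}\label{se:counter}

The sources in the next proposition depend on $u$, as allowed in \cite[Section 3.1]{GP26}. Since they can be made arbitrarily small, the norm used to measure them is irrelevant.

\begin{proposition}\label{pr:counter}
Let $\alpha<3/2$ and $\phi_0=c_R=0$. There are $m,\beta,\epsilon,v$ with $\|v\|_1m^{3/2}/(\epsilon\beta^\alpha)$ arbitrarily small, and $J,J^*\in C_c^\infty(M)$, with the following property. For all sufficiently small $t>0$, the LVE with sources $tJ,tJ^*$ is not absolutely convergent.
\end{proposition}

\begin{proof}
{\it Scaling.} A change of the unit of time sends $(\beta,m,\epsilon,v)$ to $(\beta/\tau,m/\tau,\tau\epsilon,\tau v)$ and each source $J(x,u)$ to $\tau J(x,\tau u)$. It leaves \eqref{eq:XT} unchanged, and it multiplies $\|v\|_1m^{3/2}/(\epsilon\beta^\alpha)$ by $\tau^{\alpha-3/2}$. As $\tau$ may be large, it suffices to find one example of divergence.

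{\it The example.} Let $\beta=\epsilon=1$ and take an admissible $v\ge0$ with $v(0)=10$. For instance, take a multiple of $\int_1^2g_r*g_r\,dr$, where $g_r=g(\cdot/r)$ and $g\ge0$ is a radial bump function. Its Fourier transform is strictly positive because $\hat g$ is analytic. Fix $m$ so large that
\[
q'\hat v(0)\ge4e^{71},\qquad q':=e^{-1}(m/2\pi)^{3/2},
\]
where $q'$ is the density of the loops of length $1$. Put $y=q_\epsilon\hat v(0)$.

Let $J\ge0$ and $J^*\le0$ be non-zero and supported in $0<u<\frac14$ and $\frac12<u<\frac34$ respectively. For the sources $tJ,tJ^*$ the measure of Lemma \ref{le:vertex} is $\nu=L_\epsilon+t^2Q_\epsilon[J,-J^*]$. It is positive and carried by paths of length at least $1/4$. By \eqref{eq:densities}, for small $t$,
\begin{equation}\label{eq:damped}
(1+|\omega|)\,e^{-5|\omega|}\,\nu\ \text{ has density at most }\ 2e^{-5}q_\epsilon+t^2\|J\|_\G\|J^*\|_\G\le q_\epsilon/20 .
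\end{equation}

{\it Chains.} For $k\ge2$ put $\sigma_k=\nu^{\otimes k}-\nu_0^{\otimes k}\ge0$ and
\[
H_k=\prod_{j=1}^{k-1}V(\omega_j,\omega_{j+1})\int dw\;e^{-\frac12\sum_{i,j}w_T(i,j)V(\omega_i,\omega_j)},\qquad
P_k=\int|\omega_1||\omega_k|\,H_k\,d\sigma_k ,
\]
where $w_T$ refers to the chain $1-2-\dots-k$. If $T$ is a chain with $k+2$ vertices, \eqref{eq:XT} reads
\[
(-1)^{k-1}X_T=y^2P_k-2y\int|\omega_{k+1}|\,H_{k+1}\,d\sigma_{k+1}+\int H_{k+2}\,d\sigma_{k+2}.
\]
Since $V\ge0$ and $V(\omega,\omega)\ge10|\omega|$, we have
\[
H_{k+1}\le H_k(\omega_1,\dots,\omega_k)\,V(\omega_k,\omega_{k+1})\,e^{-5|\omega_{k+1}|},
\]
and likewise at the other end. Moreover $\sigma_{k+1}\le\sigma_k\otimes\nu+\nu\otimes\sigma_k$. Integrate out $\omega_{k+1}$ in the first summand and $\omega_1$ in the second, using \eqref{eq:edge} and \eqref{eq:damped}. As $|\omega_1|\ge1/4$, this gives
\[
\int|\omega_{k+1}|\,H_{k+1}\,d\sigma_{k+1}\le\frac y{20}\,(4P_k+P_k).
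\]
Therefore $|X_T|\ge y^2P_k/2$.

{\it Lower bound.} In $P_k$ keep only the configurations where $\omega_1$ is an open path of length less than $1$ and $\omega_2,\dots,\omega_k$ are loops of length $1$. Then $V(\omega_i,\omega_j)\le10$ for all $i,j$.

Restrict the weight of the edge $\{j,j+1\}$ to $[0,4^{-d(j)}]$, where $2^{d(j)}$ is the largest power of $2$ dividing $j$. This set of weights has volume at least $4^{-k}$, since $\sum_{j<k}d(j)\le k$. Among $l$ consecutive integers, one is divisible by a power of $2$ exceeding $l/2$. Hence $w_T(i,j)\le4|i-j|^{-2}$ for $i\ne j$, and
\[
\frac12\sum_{i,j}w_T(i,j)V(\omega_i,\omega_j)\le5k\big(1+8\zeta(2)\big)\le71k .
\]
Now integrate over $\omega_k,\dots,\omega_2$ in this order. The integral over $\omega_j$ gives exactly $q'\hat v(0)|\omega_{j-1}|$, so
\[
P_k\ge(4e^{71})^{-k}\big(q'\hat v(0)\big)^{k-1}\int_{|\omega|<1}|\omega|^2\,(\nu-\nu_0)(d\omega).
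\]
By the choice of $m$, this is bounded below by a positive constant independent of $k$. There are $n!/2$ chains in $\mathcal{T}_n$, so $\frac1{n!}\sum_{T\in\mathcal{T}_n}|X_T|$ does not tend to zero.
\end{proof}

\end{document}
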